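\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hopt}{H_{\rm OPT}}
\newcommand{\Topt}{T_{\rm OPT}}

\title{Short proofs for long non-crossing paths and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumitrescu and T\'oth (STACS 2010) gave approximation algorithms for the
longest non-crossing Hamiltonian path and the longest non-crossing spanning
tree on $n$ points in the plane. We give short elementary proofs of both
theorems, each in a stronger form.

(i) For paths, all three parts of their theorem follow from one inequality.
The proof needs no halving lines, no separate treatment of odd $n$, and no
construction of a path as long as the perimeter. The time needed for the ratio
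$\frac{2}{\pi+1}$ drops from $O(n^{7/3}\log n)$ to $O(n\log n)$.

(ii) For trees, the longer of one star and one path gives the ratio $5/9$ in
$O(n\log n)$ time, and the analysis has no cases. Their ratio was $0.502$, and
the best later ratio we know of is $0.5467$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Long segments spanned by a planar point set tend to cross, so a network that
must avoid crossings gives up some of its length. Alon, Rajagopalan and
Suri~\cite{ARS95} showed that a constant fraction can be kept in polynomial
time: $2/\pi$ for matchings, $1/\pi$ for Hamiltonian paths, and $1/2$ for
spanning trees. Dumitrescu and T\'oth~\cite{DT10} raised the last two
constants to $\frac{2}{\pi+1}\approx0.4829$ and $0.502$. Our main purpose is
to give a simpler proof of their theorem on paths. One of its lemmas also
yields a half-page proof of their theorem on trees. Their results on
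Hamiltonian cycles are not treated here.

\medskip
\noindent{\bf Related work.}
The only earlier proof of the path theorem known to us is the original one.
It takes the alternating paths of Abellanas et al.~\cite{AGH+99} across all
bisecting lines and, following~\cite{ARS95}, averages their projections over
all directions. It has three further ingredients. The first is a lemma
providing, for $n\ge31$, a non-crossing Hamiltonian path at least as long as
the perimeter of the convex hull. The second is a visibility lemma that
inserts a leftover point when $n$ is odd. The third is the enumeration of all
halving lines, with Dey's $O(n^{4/3})$ bound~\cite{De98} on their number.

We keep the alternating paths and the averaging, and dispense with these three
ingredients. The main new observation is that a path built to be long in one
direction must also traverse the point set in the perpendicular direction.
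This extra length pays for using only equally spaced directions, and for
replacing the perimeter lemma by a polygon with its shortest edge removed. The
visibility lemma becomes unnecessary once the path is started on the narrower
side of the bisecting line.

For trees, the proof in~\cite{DT10} compares five candidates in four cases.
Its ratio was subsequently raised to $0.503$~\cite{BBC+19},
$0.512$~\cite{CCH+20}, $0.519$~\cite{Bi20} and $0.5467$~\cite{CHK+22}. The last
three ratios are measured against the longest non-crossing tree. Ours, like
the earlier ones, hold even against the longest structure with crossings
allowed.

\medskip
\noindent{\bf Definitions and notations.}
Throughout, $S$ is a set of $n\ge3$ points in the plane, no three on a line.
Graphs on $S$ have straight edges, and are {\em non-crossing} if no two edges
share an interior point. We write $L(G)$ for the total edge length of $G$. Let
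$\Hopt$ and $\Topt$ be a longest Hamiltonian path and a longest spanning tree
of $S$, with crossings allowed. Let $C$ be the boundary of the convex hull of
$S$, and $P=L(C)$ its perimeter. No two points of $S$ are more than $P/2$
apart, so
\begin{equation}\label{eq:trivial}
L(\Hopt)\le (n-1)P/2 .
\end{equation}
For a unit vector $u$, define the {\em projected length} of $G$ and the
{\em width} of $S$ by
\[
L_u(G)=\sum_{pq\in E(G)}|\langle p-q,u\rangle|,
\qquad
W_u=\max_{p,q\in S}\langle p-q,u\rangle .
\]
Then $L_u(C)=2W_u$. Moreover $L_u(H)\ge W_u$ for every Hamiltonian path $H$,
since $H$ connects the two extreme points. Running times refer to the real
RAM.

We prove the following two theorems.

\begin{theorem}\label{T1}
A non-crossing Hamiltonian path $H$ of $S$ can be computed with any one of the
following guarantees:
\begin{itemize}
\item[\rm(i)] $L(H)\ge\frac{2}{\pi+1}L(\Hopt)$, in $O(n\log n)$ time;
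\item[\rm(ii)] $L(H)\ge\frac2\pi L(\Hopt)-\frac P\pi$, in $O(n^2\log n)$ time;
hence $L(H)\ge(\frac2\pi-\delta)L(\Hopt)$ whenever
$\frac P\pi\le\delta L(\Hopt)$;
\item[\rm(iii)] $L(H)\ge(1-\eps)\frac2\pi L(\Hopt)-\frac P\pi$, in
$O(n\log n/\sqrt\eps)$ time, for any given $\eps\in(0,1)$.
\end{itemize}
\end{theorem}

These are the three bounds of the first theorem of~\cite{DT10}, where parts
(i) and (ii) take $O(n^{7/3}\log n)$ time.

\begin{theorem}\label{T2}
A non-crossing spanning tree $T$ of $S$ with $L(T)\ge\frac59L(\Topt)$ can be
computed in $O(n\log n)$ time.
\end{theorem}

\section{The Hamiltonian path}\label{sec:path}

We begin with the alternating paths of Abellanas et al. Their construction and
its correctness take only a few lines, so we include them. Its running time is
the only result we use without proof.

\begin{lemma}[{\cite[Theorem~3.1]{AGH+99}}]\label{L1}
Suppose that a line strictly separates $S$ into sets $R$ and $B$ with
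$|R|-|B|\in\{0,1\}$. Then $S$ has a non-crossing Hamiltonian path that starts
in $R$ and alternates between $R$ and $B$. It can be found in $O(n\log n)$
time.
\end{lemma}

\begin{proof}
Take the line to be vertical. The {\em top bridge} of a set with points on
both sides is the edge of its upper convex hull that crosses the line. Delete
the points one at a time, alternately from $R$ and $B$ and starting with $R$.
As long as at least two points remain, delete an endpoint of their top bridge.
Let $v_1,\dots,v_n$ be the order of deletion.

For $i\le n-2$, let $g$ be the line through the top bridge of
$\{v_{i+1},\dots,v_n\}$; it contains $v_{i+1}$. The point $v_i$ is strictly
above $g$, since otherwise $\{v_i,\dots,v_n\}$ would have the same top bridge
and $v_i$ would not have been chosen. Thus the interior of $v_iv_{i+1}$ is
above $g$, while all later edges are on or below $g$. Hence the path
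$v_1,\dots,v_n$ is non-crossing. For the running time, see~\cite{AGH+99}.
\end{proof}

The next estimate appears in~\cite{DT10} for even $n$. By choosing the side on
which the path starts, we obtain it for all $n$ at once.

\begin{lemma}\label{L2}
Let $u$ be a unit vector, and let $m$ be the median of the numbers
$x_p=\langle p,u\rangle$, $p\in S$. In $O(n\log n)$ time one can compute a
non-crossing Hamiltonian path $A$ with
\[
L_u(A)+W_u\ \ge\ 2\sum_{p\in S}|x_p-m|\ \ge\ L_u(\Hopt).
\]
\end{lemma}

\begin{proof}
Translate $S$ so that $m=0$. Let $-a$ and $b$ be the smallest and largest of
the $x_p$, so that $W_u=a+b$. Replacing $u$ by $-u$ if necessary, assume that
$a\le b$. Sort the points by $x_p$, breaking ties by the perpendicular
coordinate. Let $R$ consist of the first $\lceil n/2\rceil$ points, and $B$ of
the others. Then $x_p\le0$ on $R$ and $x_p\ge0$ on $B$, and a line strictly
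separates $R$ from $B$ (slightly tilted in case of a tie). Let
$A=v_1,\dots,v_n$ be the path of Lemma~\ref{L1}.

Every edge $pq$ satisfies $|x_p-x_q|\le|x_p|+|x_q|$. Summing over the edges of
$\Hopt$ gives the second inequality. The edges of $A$ satisfy this with
equality, so
\[
L_u(A)=2\sum_{p\in S}|x_p|-|x_{v_1}|-|x_{v_n}| .
\]
Here $|x_{v_1}|\le a$ because $v_1\in R$, and $|x_{v_n}|\le\max(a,b)=b$. This
gives the first inequality.
\end{proof}

Let $k$ be a positive even integer. Put $\varphi=\frac{\pi}{2k}$, and consider
the equally spaced directions
$u_j=(\cos\frac{j\pi}{k},\sin\frac{j\pi}{k})$, as in~\cite{ARS95}. We
abbreviate $L_{u_j}$ and $W_{u_j}$ to $L_j$ and $W_j$. Since $u_{j+k}=-u_j$,
these depend only on $j$ modulo $k$. The following is a standard finite form
of Cauchy's projection formula.

\begin{lemma}\label{L3}
Every straight-line graph $G$ satisfies
\[
\cos\varphi\cdot L(G)\ \le\ \sin\varphi\sum_{j=1}^kL_j(G)\ \le\ L(G).
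\]
\end{lemma}

\begin{proof}
It suffices to consider one edge of unit length. Its signed angles with the
$k$ lines spanned by the $u_j$, taken in $[-\frac\pi2,\frac\pi2)$, form an
arithmetic progression with difference $2\varphi$ and some mean
$\gamma\in[-\varphi,\varphi]$. The projected lengths are the cosines of these
angles, and their sum is
$\cos\gamma\,\sin(k\varphi)/\sin\varphi=\cos\gamma/\sin\varphi$.
\end{proof}

As in~\cite{DT10}, the algorithm supplements the alternating paths by one path
whose length is governed by the perimeter. For us the radial polygon from
Graham's scan~\cite{Gr72} is enough.

\smallskip
\noindent Algorithm {\bf A1}$(k)$:\\
{\sc Step 1}. Choose a vertex of the convex hull and sort the other points by
angle around it. Form the simple polygon that starts at this vertex and visits
them in that order. Delete its shortest edge to get a path $A_0$.\\
{\sc Step 2}. For $j=1,\dots,k$, compute the path $A_j$ of Lemma~\ref{L2} for
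the direction $u_j$.\\
{\sc Step 3}. Return a longest path $H$ among $A_0,A_1,\dots,A_k$.

\smallskip
The running time is $O(kn\log n)$. The polygon in {\sc Step 1} has $n$ edges
and visits the hull vertices in their cyclic order, so its length is at least
$P$. Therefore
\begin{equation}\label{eq:polygon}
L(H)\ge L(A_0)\ge\frac{n-1}{n}\,P .
\end{equation}
The analysis of {\sc Step 2} is contained in one inequality.

\begin{lemma}\label{L4}
For every $t\in[0,1]$, the path $H$ returned by {\bf A1}$(k)$ satisfies
\begin{equation}\label{eq:main}
\pi\sqrt{1+t^2}\;L(H)\ \ge\ 2\cos\varphi\cdot L(\Hopt)-(1-t)P .
\end{equation}
\end{lemma}

\begin{proof}
The vectors $u_j$ and $u_{j+k/2}$ are perpendicular. In these coordinates,
apply the Cauchy--Schwarz inequality $\sqrt{1+t^2}\sqrt{x^2+y^2}\ge|x|+t|y|$
to each edge of $A_j$. Since $L(H)\ge L(A_j)$, we get
\[
\sqrt{1+t^2}\;L(H)\ \ge\ L_j(A_j)+t\,L_{j+k/2}(A_j)
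\ \ge\ L_j(\Hopt)-W_j+t\,W_{j+k/2}.
\]
The last step uses Lemma~\ref{L2} for the first term, and the fact that $A_j$
is a Hamiltonian path for the second. Now sum over $j=1,\dots,k$. As
$\sum_jW_{j+k/2}=\sum_jW_j=\frac12\sum_jL_j(C)$, this gives
\[
k\sqrt{1+t^2}\;L(H)\ \ge\ \sum_{j=1}^kL_j(\Hopt)-\frac{1-t}{2}\sum_{j=1}^kL_j(C).
\]
Multiply by $2\sin\varphi$. On the left use $2k\sin\varphi\le\pi$, and on the
right apply Lemma~\ref{L3} to $\Hopt$ and to $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Each part is a choice of $k$ and $t$. In each, the running time $O(kn\log n)$
is the one claimed.

\smallskip
(i) Take $k=32$ and $t=\frac5{12}$. If $n\le4$, then \eqref{eq:polygon} and
\eqref{eq:trivial} already give $L(H)\ge\frac2nL(\Hopt)\ge\frac12L(\Hopt)$. If
$n\ge5$, then $P\le\frac54L(H)$ by \eqref{eq:polygon}, and \eqref{eq:main}
yields
\[
\frac{L(H)}{L(\Hopt)}\ \ge\
\frac{2\cos(\pi/64)}{\frac{13}{12}\pi+\frac7{12}\cdot\frac54}
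\ >\ \frac{1.997}{4.133}\ >\ 0.483\ >\ \frac2{\pi+1}.
\]

\smallskip
(ii) Take $k=4n$ and $t=\frac1n$. Since $\sqrt{1+t^2}\le1+t^2/2$ and
$L(H)\le L(\Hopt)$, the left side of \eqref{eq:main} is at most
$\pi L(H)+\frac{\pi}{2n^2}L(\Hopt)$. On the right side,
$2\cos\varphi\ge2-\varphi^2=2-\frac{\pi^2}{64n^2}$, and
$tP\ge\frac2{n^2}L(\Hopt)$ by \eqref{eq:trivial}. Hence
\[
\pi L(H)\ \ge\ 2L(\Hopt)-P+
\Bigl(2-\frac\pi2-\frac{\pi^2}{64}\Bigr)\frac{L(\Hopt)}{n^2}
\ \ge\ 2L(\Hopt)-P .
\]

\smallskip
(iii) Take $k=2\lceil1/\sqrt\eps\,\rceil$ and $t=0$. Then
$\varphi\le\sqrt\eps$, so $\cos\varphi\ge1-\eps$, and \eqref{eq:main} gives
the required bound.
\end{proof}

\noindent{\em Remark.}
For $n\ge50$ the same algorithm {\bf A1}$(32)$ has ratio above $1/2$. Indeed,
with $t=\frac13$ the denominator in (i) can be replaced by
$\frac{\sqrt{10}}3\pi+\frac23\cdot\frac{50}{49}<3.992$.

\section{The spanning tree}\label{sec:tree}

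We turn to Theorem~\ref{T2}. For $c\in S$, the {\em star} $S_c$ joins $c$ to
every other point. It is non-crossing because no three points are collinear.
Stars have served as candidates since~\cite{ARS95}. We also borrow the
charging of each optimal edge to one of its endpoints from~\cite{DT10}, and
the comparison with a weighted average of candidates from~\cite{CHK+22}. What
shortens the proof is to put the origin at the centroid, so that linear terms
sum to zero, and to use a path as the second candidate.

\smallskip
\noindent Algorithm {\bf A2}: Let $c$ be a point of $S$ farthest from the
centroid of $S$. Translate, rotate and scale so that the centroid is $(0,0)$
and $c=(-1,0)$. Return the longer of the star $S_c$ and the path $A$ of
Lemma~\ref{L2} for $u=(1,0)$.

\smallskip
This takes $O(n\log n)$ time. The output $T$ satisfies
$9L(T)\ge8L(S_c)+L(A)$, so Theorem~\ref{T2} follows from the next lemma.

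\begin{lemma}\label{L5}
$8L(S_c)+L(A)\ge5L(\Topt)$.
\end{lemma}

\begin{proof}
Write $p=(x_p,y_p)$ for $p\in S$, and let $|p|$ be its distance from the
origin. Then $|p|\le1$ for all $p\in S$, and $\sum_{p\in S}x_p=0$.

The star controls the $y$-coordinates. Since $0\le1+x_p\le|p-c|\le2$, we have
\[
y_p^2=|p-c|^2-(1+x_p)^2\le4\bigl(|p-c|-1-x_p\bigr).
\]
Summing over $S$ gives
\begin{equation}\label{eq:y}
\sum_{p\in S}y_p^2\le4L(S_c)-4n .
\end{equation}
The path controls the $x$-coordinates. Let $m$ be their median. By
Lemma~\ref{L2} and $W_u\le2$,
\begin{equation}\label{eq:x}
\sum_{p\in S}x_p^2=\sum_{p\in S}x_p(x_p-m)\le\sum_{p\in S}|x_p-m|
\le\tfrac12L(A)+1 .
\end{equation}
Root $\Topt$ at $c$. The edge from a point $p\ne c$ to its parent has length
at most $1+|p|\le\frac12(3+|p|^2)$. By \eqref{eq:y} and \eqref{eq:x},
\[
2L(\Topt)\le\sum_{p\ne c}\bigl(3+|p|^2\bigr)
=3n-4+\sum_{p\in S}\bigl(x_p^2+y_p^2\bigr)
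\le4L(S_c)+\tfrac12L(A)-n .
\]
Every edge has length at most $2$, so also $\frac12L(\Topt)\le n$. Adding the
last two inequalities and doubling proves the lemma.
\end{proof}

\noindent{\em Remark.}
The constant $5/9$ cannot be replaced by one above $2/\pi\approx0.6366$. For
points equally spaced on a circle, $\Topt$ is asymptotically $\pi/2$ times as
long as a longest non-crossing spanning tree~\cite{ARS95}.

\end{document}
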